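\documentclass[a4paper]{article}

\usepackage{amsfonts, amssymb, amsthm, amsmath, enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess \, sup}
\newcommand{\set}[2]{\left\{ #1 \colon #2 \right\}}
\newcommand{\scp}[2]{\langle #1, #2 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\step}[1]{\medskip\noindent\textit{#1}\ }
\setlist[enumerate, 1]{label = (\roman*), ref = (\roman*)}

\begin{document}

\title{Infinity-harmonic maps between hyperbolic surfaces and the canonical lamination}
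\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $\infty$-harmonic maps between closed hyperbolic surfaces introduced by
Daskalopoulos and Uhlenbeck. They are limits of minimisers of Schatten $p$-energies and have
the least Lipschitz constant in their homotopy class. Daskalopoulos and Uhlenbeck
\cite{DU:22} asked whether they are always optimal, i.e., whether their set of maximal stretch is
Thurston's canonical lamination. We show that the answer is no. In every genus $g \ge 3$, there are
pairs of surfaces such that every $\infty$-harmonic map maximally stretches a complete geodesic that is
not a leaf of this lamination. The proof uses weighted estimates in the manner of Katzourakis and Moser
\cite{KM:24}, but for finite $p$ and with errors of order $e^{-c\sqrt{p}}$.
\end{abstract}

\section{Introduction}

Let $M$ and $N$ be closed, oriented hyperbolic surfaces, and fix a homotopy class of orientation
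preserving homeomorphisms between them. For a map $u \colon M \to N$ in this class, let $s_1 \ge s_2$
be the singular values of $du$. The minimisers of the functional
\[
\Lip(u) = \esssup_M s_1
\]
are called \emph{best Lipschitz maps}. We write $L$ for the minimum and assume throughout that $L > 1$,
which is the case unless the class contains an isometry.

This problem is the basis of Thurston's asymmetric metric on Teichm\"uller space \cite{Thurston:98}.
Its solutions are far from unique, but they have a common core. The \emph{stretch locus} $E_u$
of a best Lipschitz map $u$ is the set of points that have no neighbourhood in which the Lipschitz constant of
$u$ is less than $L$. The intersection $E$ of all the stretch loci is a geodesic lamination,
known as the \emph{canonical lamination}. A best Lipschitz map is called \emph{optimal} if $E_u = E$.
Gu\'eritaud and Kassel \cite{GK:17} proved that optimal maps exist, but their construction
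does not single out a particular one.

Daskalopoulos and Uhlenbeck \cite{DU:22} developed an analytic approach to Thurston's theory.
They showed that for $2 < p < \infty$, the Schatten energy
\[
J_p(u) = \int_M (s_1^p + s_2^p)
\]
has a unique minimiser $u_p$ in the homotopy class, and that the maps $u_p$ converge uniformly to a best Lipschitz map
along some sequence $p \to \infty$. Any such limit is called an \emph{$\infty$-harmonic map}.
They raised the following question \cite[Section 1]{DU:22}.

\begin{problem}
Are $\infty$-harmonic maps optimal?
\end{problem}

They report a positive answer when $E$ consists of closed geodesics and leave the general case open.
There is a good reason to expect a positive answer. For maps defined on a finite graph,
Sheffield and Smart \cite{SS:12} proved that the $p$-harmonic approximation selects the extension
whose local Lipschitz constants are lexicographically least, and this extension has the smallest possible set of
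maximal stretch. We will see, however, that the answer is negative for surfaces.

Our main tool comes from a paper by Katzourakis and Moser \cite{KM:24} on vector-valued
minimisers of $\|Du\|_{L^\infty}$ in a Euclidean domain. Building on work of Evans and Yu \cite{EY:05},
they use the $p$-harmonic approximations to define weights $|Du_p|^{p - 2}$.
They exploit both the Euler-Lagrange equation and the equation for inner variations, and they estimate
the difference between $Du_p$ and the derivative of a competitor in the weighted $L^2$-norm. In the limit, they
find a current on whose support all minimisers agree. On a closed surface, this conclusion fails,
because two best Lipschitz maps may differ by sliding along the leaves of $E$. We show that
the same estimates, if carried out for finite $p$, can detect the sliding.

We need two definitions to state the result.

\begin{definition}[Stretched geodesic]
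A best Lipschitz map $u$ \emph{stretches} a complete geodesic in $M$ if its lift to the universal covers
multiplies all distances on a lift of this geodesic by $L$. The union of the geodesics stretched by $u$ is
denoted by $\Lambda_u$.
\end{definition}

The set $\Lambda_u$ is a geodesic lamination, and $E \subseteq \Lambda_u \subseteq E_u$ (see Section \ref{sct:sliding}).

\begin{definition}[Handle lamination]
Let $T \subset M$ be a one-holed torus with geodesic boundary and let $\gamma$ be an oriented simple closed
geodesic in its interior. Let $\ell \subset T \setminus \gamma$ be an oriented simple geodesic that spirals
away from one side of $\gamma$ and onto the other side, following the orientation of $\gamma$ at both ends.
Then we call $\lambda = \gamma \cup \ell$ a \emph{handle lamination}.
\end{definition}

\begin{theorem} \label{thm:main}
Let $g \ge 3$ and $1 < L < \frac{3}{2}$. There exist closed hyperbolic surfaces $M$ and $N$ of genus $g$, and a homotopy
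class of homeomorphisms with best Lipschitz constant $L$, such that the following holds.
\begin{enumerate}
\item \label{itm:canonical} The canonical lamination $E$ is the disjoint union of a handle lamination and finitely many
simple closed geodesics.
\item \label{itm:extra} Every $\infty$-harmonic map $M \to N$ stretches a complete geodesic that is not a leaf of $E$.
In particular, no $\infty$-harmonic map is optimal.
\end{enumerate}
\end{theorem}

Thus one spiralling leaf in $E$ is enough to change the answer, and the failure does not depend on
the choice of the sequence $p \to \infty$.

The reason is a conflict between a local symmetry and a global constraint. A one-holed torus has an
isometric involution, which reverses the orientation of $\lambda$. Among the positions obtained by sliding along
$\lambda$, exactly one is symmetric. If an $\infty$-harmonic map $u$ stretches nothing but $\lambda$
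near $\lambda$, then the energy of $u_p$ around the boundary of a small neighbourhood is extremely small
(Theorem \ref{thm:decay}). Thus $u_p$ hardly feels the rest of the surface, and we prove that
$u$ must then take the symmetric position (Theorem \ref{thm:symmetry}). On the other hand,
the rest of the surface can be arranged such that no best Lipschitz map takes this position
(Proposition \ref{prp:surfaces}).

The leaf $\ell$ is essential here, since sliding along a closed geodesic is a symmetry of the local problem.
But a transverse measure gives no mass to a spiralling leaf, which is why we do not pass to a limit measure.
Instead, we use the fact that between two asymptotic leaves, the weight is still much greater than $e^{-c\sqrt{p}}$.

The bound $L < \frac{3}{2}$ is needed only in this last estimate, and we do not know whether it can be removed.
Our construction does not work in genus $2$, where the involution extends to the whole surface.
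We also make no claim about the uniqueness of $\infty$-harmonic maps.

The closest previous result on the concentration of the energy is the theorem of Daskalopoulos and
Uhlenbeck \cite{DU:22} that the normalised energy densities of $u_p$ converge to measures supported in $E$.
Theorem \ref{thm:decay} gives a rate, at the price of replacing $E$ by $\Lambda_u$.
There is a parallel theory for maps to the circle \cite{DU:20}, and a recent paper by Moser \cite{Moser:26} studies
$\infty$-harmonic maps by means of $1$-currents. Handle laminations play an important role in the
work of Dumas, Lenzhen, Rafi, and Tao \cite{DLRT:20} on the Thurston metric of the punctured torus.

\begin{notation}
From now on, we divide all distances in $N$ by $L$. This does not affect the minimisers $u_p$. Then $N$ has
curvature $-L^2$, best Lipschitz maps are $1$-Lipschitz, and they are isometric on the geodesics that they stretch.
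We write $X$ and $Y$ for the universal covers of $M$ and $N$. The group $\Gamma = \pi_1(M)$ acts on $X$, and it acts on $Y$ through
the representation $\rho$ given by the homotopy class. We identify maps in this class with their
$\rho$-equivariant lifts. Integrals are taken with respect to the area unless indicated otherwise, and $|S|$ is the area of a set $S$.
The letters $K$ and $c$ denote positive constants that are independent of $p$ and may change from line to line.
We always assume that $p$ is sufficiently large.
\end{notation}

\section{Stretched geodesics and how minimisers can differ} \label{sct:sliding}

In this section, we collect some geometric facts about best Lipschitz maps.

A geodesic lamination is \emph{chain recurrent} if through each of its points, and for every $\epsilon > 0$,
there is a closed curve whose pieces of unit length are $\epsilon$-close in $C^1$ to pieces of leaves. The following is
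known \cite[Theorem 8.2]{Thurston:98}, \cite[Theorem 1.3 and Section 9]{GK:17}.

\begin{proposition} \label{prp:canonical}
The set $E$ is a chain recurrent geodesic lamination, and every best Lipschitz map stretches all of its leaves.
It contains every chain recurrent lamination whose leaves are stretched by a best Lipschitz homeomorphism.
\end{proposition}

The next lemma is a form of the argument behind the Kirszbraun--Valentine theorem
\cite{Valentine:44}, \cite[Sections 3 and 5]{GK:17}.

\begin{lemma} \label{lem:Valentine}
Let $v$ be a best Lipschitz map.
\begin{enumerate}
\item \label{itm:no-crossing} Two geodesics stretched by $v$ cannot cross. Hence $\Lambda_v$ is a geodesic lamination.
\item \label{itm:centre} If $x_0 \in X$ does not project to $\Lambda_v$, then there exist $r > 0$ and
$y_0 \in Y \setminus \{v(x_0)\}$ such that $d(v(z), y_0) < r$ for all $z \in \partial B_r(x_0)$.
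\end{enumerate}
\end{lemma}

\begin{proof}
Given $x_0 \in X$ and $r > 0$, let $Z$ be the set of all $z \in \partial B_r(x_0)$ with $d(v(z), v(x_0)) = r$.
Consider two distinct points of $Z$ at distance $2a$, with images at distance $2a' \le 2a$. Let
$\alpha$ and $\alpha'$ be the angles that these pairs subtend at $x_0$ and at $v(x_0)$. Then
\[
\sin \frac{\alpha}{2} = \frac{\sinh a}{\sinh r} \quad \text{and} \quad \sin \frac{\alpha'}{2} = \frac{\sinh La'}{\sinh Lr}.
\]
The function $\sinh(Lt)/\sinh t$ is strictly increasing. Therefore $\alpha' < \alpha$, unless the two points are the ends of a
diameter on which $v$ is isometric. At a crossing of stretched geodesics, two supplementary angles would both
decrease, which is impossible. As $\Lambda_v$ is closed, this proves \ref{itm:no-crossing}.

For \ref{itm:centre}, we can choose $r$ such that $v$ is not isometric on any diameter of $B_r(x_0)$, by compactness.
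For $z \in Z$, let $\tau_z$ be the unit vector at $x_0$ pointing to $z$, and let $\tau_z'$ be the unit vector at
$v(x_0)$ pointing to $v(z)$. If a convex combination $\sum c_j \tau_{z_j}'$ vanished, then it would involve at least two points, and
$0 = |\sum c_j \tau_{z_j}'|^2 > |\sum c_j \tau_{z_j}|^2$. So there is a unit vector that has a positive inner product with
every $\tau_z'$. Moving $v(x_0)$ slightly in this direction, we obtain $y_0$.
\end{proof}

Now consider a handle lamination $\lambda = \gamma \cup \ell \subset T$. Let $\tilde{T} \subset X$ be a component of the preimage of $T$.
Its stabiliser $\Gamma_T$ is freely generated by two elements $g_1, g_2$ with crossing axes, where $g_1$ represents $\gamma$.
Let $\iota$ be the rotation by $\pi$ about the crossing point. Define the rotation $\iota'$ of $Y$ in the same way
for $\rho(g_1)$ and $\rho(g_2)$. Conjugation by $\iota$ or $\iota'$ inverts both of the respective generators. Hence for any equivariant map
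$v \colon X \to Y$, the map
\[
v^* = \iota' \circ v \circ \iota
\]
is equivariant under $\Gamma_T$. Furthermore, $\iota$ descends to an orientation preserving isometry of $T$, which reverses $\gamma$ and
exchanges its two sides. Since $\ell$ is the only simple geodesic in the pair of pants $T \setminus \gamma$ that spirals in the given way,
$\iota$ also maps $\ell$ to itself and reverses its orientation.

The complement of $\lambda$ has two spikes. The spike $\sigma_+$ lies between successive turns of the forward end of $\ell$,
and $\sigma_- = \iota(\sigma_+)$ belongs to the backward end. Suppose that $\lambda \subseteq E$ and that $v$ is a best Lipschitz map.
Let $\ell_1, \ell_2 \subset \tilde{T}$ be the lifts of $\ell$ that bound a lift of $\sigma_+$. For $x \in \ell_1$, let $h$ be the length of the horocyclic
arc from $x$ to $\ell_2$, centred at the common endpoint. Let $h'$ be the length of the corresponding arc from $v(x)$ to $v(\ell_2)$, measured
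in the original hyperbolic metric. Then
\[
R_+(v) = \frac{h'}{h^L}
\]
does not depend on $x$. We define $R_-(v)$ in the same way with $\iota(\ell_1)$ and $\iota(\ell_2)$.

\begin{lemma} \label{lem:sliding}
Suppose that $\lambda \subseteq E$. Let $v$ be a best Lipschitz map, and let $v'$ be either another best Lipschitz map or $v^*$.
Then there exists $a \in \R$ such that
\[
v'(\omega(t)) = v(\omega(t + a))
\]
whenever $\omega \colon \R \to \tilde{T}$ is a positively oriented unit speed parametrisation of a lift of $\ell$. Moreover,
$R_\pm(v') = e^{\mp La} R_\pm(v)$ and $R_+(v^*) = R_-(v)$.
\end{lemma}

\begin{proof}
Both $v \circ \omega$ and $v' \circ \omega$ are unit speed geodesics. They are at bounded distance from each other, as both maps are
equivariant under $\Gamma_T$ and $T$ is compact. So they differ by a shift, which is the same for all lifts by equivariance.
The formulas follow from the definition of $R_\pm$.
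\end{proof}

We say that $v$ is \emph{symmetric on $\lambda$} if $v^* = v$ on the preimage of $\lambda$ in $\tilde{T}$. By the lemma, this is
equivalent to $R_+(v) = R_-(v)$. If $v$ is not symmetric, then $d(v, v^*)$ is a positive constant on $\lambda$.

\section{Weights from the $L^p$-approximation} \label{sct:weights}

We now turn to the minimisers $u_p$. At almost every point, choose an orthonormal basis $e_1, e_2$ such that
the vectors $\partial_i u_p = du_p(e_i)$ are orthogonal and have lengths $s_i$. We write $\nabla_i$ for the covariant derivative in
the direction of $e_i$, and we set
\[
w = s_1^p + s_2^p.
\]
Comparison with a best Lipschitz map gives $\int_M w \le 2|M|$. Variations in the target give the Euler-Lagrange equation
\begin{equation} \label{eq:EL}
\int \sum_i s_i^{p - 2} \scp{\partial_i u_p}{\nabla_i \phi} = 0
\end{equation}
for all sections $\phi$ of $u_p^* TN$ of class $W^{1, p}$. Variations in the domain give
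\begin{equation} \label{eq:inner}
\int \sum_i \Bigl(s_i^p - \frac{w}{p}\Bigr) \scp{\nabla_i \xi}{e_i} = 0
\end{equation}
for all smooth vector fields $\xi$ (see \cite{DU:22} for both identities). They hold on $M$, and also on $X$ for test fields with compact support.

The following pointwise inequalities take the place of the weighted comparison in \cite[Section 5]{KM:24}.

\begin{lemma} \label{lem:convexity}
Let $v \in W_{\mathrm{loc}}^{1, p}(X; Y)$, and let $w_v$ be the sum of the $p$-th powers of the singular values of $dv$.
Define $V = \exp_{u_p}^{-1} v$ and
\[
P = \sum_i s_i^{p - 2} \scp{\partial_i u_p}{\nabla_i V}.
\]
Then
\begin{equation} \label{eq:convexity1}
w_v - w - pP \ge \bigl(\sqrt{w_v} - \sqrt{w}\bigr)^2
\end{equation}
almost everywhere. Given $0 < c_1 < c_2$, there exists $c > 0$ such that almost everywhere in the set where $c_1 \le |V| \le c_2$,
\begin{equation} \label{eq:convexity2}
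w_v - w - pP \ge c \sum_i s_i^{p - 2} \bigl(|\nabla_i V|^2 + |(\partial_i u_p)^\perp|^2\bigr).
\end{equation}
Here $\perp$ denotes the component perpendicular to $V$.
\end{lemma}

\begin{proof}
Let $t_i = |dv(e_i)|$. By Jensen's inequality, $w_v \ge t_1^p + t_2^p$. Consider the Jacobi field $F$ along
$\tau \mapsto \exp_{u_p}(\tau V)$ with $F(0) = \partial_i u_p$ and $F'(0) = \nabla_i V$. It satisfies $F(1) = dv(e_i)$.

Since $|F|$ is convex, we have $\scp{\partial_i u_p}{\nabla_i V} \le s_i(t_i - s_i)$. By the inequalities of H\"older and Young,
\[
P \le w^{1 - 1/p} w_v^{1/p} - w \le \frac{2}{p} \bigl(\sqrt{w w_v} - w\bigr).
\]
This is \eqref{eq:convexity1}.

Next, we note that $(|F|^2)'' = 2|F'|^2 + 2L^2 |V|^2 |F^\perp|^2$. The pair $(F^\perp, F')$ solves a linear system with bounded
coefficients, so its norm on $[0, 1]$ is comparable to its initial norm. Hence
\[
t_i^2 - s_i^2 \ge 2\scp{\partial_i u_p}{\nabla_i V} + c\bigl(|\nabla_i V|^2 + |(\partial_i u_p)^\perp|^2\bigr).
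\]
As $t_i^p - s_i^p \ge \frac{p}{2} s_i^{p - 2} (t_i^2 - s_i^2)$, inequality \eqref{eq:convexity2} follows.
\end{proof}

We need some higher integrability with constants that grow at most polynomially in $p$. A stronger estimate
is available \cite[Theorem 1.3]{DU:22}, but the following has a short proof.

\begin{lemma} \label{lem:integrability}
The inequality $\int_M w^{5/4} \le Kp$ holds. In particular, \eqref{eq:inner} remains true for vector fields of class $W^{1, p}$.
\end{lemma}

\begin{proof}
Let $D \subset X$ be a compact fundamental domain, and choose $\chi \in C_0^\infty(X)$ with $\chi \ge 0$ and $\chi = 1$ in $D$.
Identify $X$ with the upper half-plane. For $0 < r \le 1$, let $G_r$ be the set of isometries $z \mapsto e^a z + b$ with $|a|, |b| \le r$.
Given $g \in G_r$, apply Lemma \ref{lem:convexity} to $v = u_p \circ g$. We have
\[
\int \chi (w_v - w) = \int (\chi \circ g^{-1} - \chi) w \le Kr.
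\]
Integrating $du_p$ along a path of isometries from the identity to $g$, we also see that $\|V\|_{L^p(\supp \chi)} \le Kr$.
So \eqref{eq:EL}, with $\phi = \chi V$, gives $|\int \chi P| \le Kr$. For $W = \sqrt{w}$, inequality \eqref{eq:convexity1} now implies that
\[
\int_D (W \circ g - W)^2 \le Kpr.
\]
Let $W_r$ be the average of $W \circ g$ over $G_r$. Then $\int_D (W_r - W)^2 \le Kpr$, and $W_r \le K_0/r$ in $D$ for some constant $K_0$
by the Cauchy-Schwarz inequality. For $t \ge 2K_0$, we choose $r = 2K_0/t$ and find that $|D \cap \{W > t\}| \le Kpt^{-3}$.
Hence $\int_D W^{5/2} \le Kp$. The last statement follows by approximation.
\end{proof}

The remaining two lemmas in this section say that $u_p$ is almost $1$-Lipschitz and almost isometric on a handle lamination.

\begin{lemma} \label{lem:Lipschitz}
For all $x, y \in X$,
\[
d(u_p(x), u_p(y)) \le d(x, y) + K(1 + d(x, y)) \frac{\log p}{p}.
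\]
\end{lemma}

\begin{proof}
It suffices to consider $d = d(x, y) \le 1$. If $d \le 1/p$, then Morrey's inequality, whose constant stays bounded
as $p \to \infty$, gives $d(u_p(x), u_p(y)) \le K/p$. Otherwise, consider the rectangle $[0, d] \times [0, 1/p]$ in Fermi
coordinates along the segment from $x$ to $y$. By H\"older's inequality, the mean value of $s_1$ over this rectangle is
at most $(Kp^2)^{1/p}$. Hence one of the curves parallel to the segment has an image of length at most
$d \cosh(1/p) (Kp^2)^{1/p}$. Its ends are within $1/p$ of $x$ and $y$, so we can use the first case there.
\end{proof}

\begin{lemma} \label{lem:leaf}
Suppose that $\lambda = \gamma \cup \ell \subseteq E$ is a handle lamination and $u_p \to u$ uniformly along a sequence.
Let $\omega \colon \R \to X$ be a unit speed parametrisation of a lift of $\ell$. Then for $|t|, |t'| \le 2\log p$,
\begin{equation} \label{eq:leaf1}
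d\bigl(u_p(\omega(t)), u_p(\omega(t'))\bigr) \ge |t - t'| - K \frac{(\log p)^2}{p}
\end{equation}
and
\begin{equation} \label{eq:leaf2}
\dist\bigl(u_p(\omega(t)), u(\omega(\R))\bigr) \le K \frac{\log p}{\sqrt{p}}.
\end{equation}
\end{lemma}

\begin{proof}
Both ends of $\ell$ approach $\gamma$ at the rate $e^{-|t|}$ and with matching directions. So there exist $g \in \Gamma$ and
numbers $t_\pm$ with $3 \log p \le \pm t_\pm \le 3\log p + K$ such that
\[
d\bigl(g\omega(t_- + \tau), \omega(t_+ + \tau)\bigr) \le Kp^{-3} \quad \text{for } 0 \le \tau \le 1.
\]
Set $n = t_+ - t_-$. As $u$ is $1$-Lipschitz and equivariant, the geodesic $u \circ \omega$ satisfies the same inequality with $\rho(g)$ in place of $g$.
By the closing lemma for geodesics in negative curvature, the translation length of $\rho(g)$ is at least $n - Kp^{-3}$, and its axis
passes within $Kp^{-3}$ of every point of $u(\omega([t_-, t_+]))$.

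Let $x = \omega(t)$ and $y = \omega(t')$ with $t \le t'$. Then $d(y, gx) \le n - (t' - t) + Kp^{-3}$. Lemma \ref{lem:Lipschitz} gives
\[
n - Kp^{-3} \le d\bigl(u_p(x), \rho(g) u_p(x)\bigr) \le d(u_p(x), u_p(y)) + n - (t' - t) + K\frac{(\log p)^2}{p}.
\]
This proves \eqref{eq:leaf1}. For $t' = t$, it shows that $\rho(g)$ displaces $u_p(x)$ by at most $K(\log p)^2/p$ more than the
translation length. At distance $r$ from the axis, this excess is at least $c\min\{r^2, 1\}$. So $u_p(x)$ is within
$K \log p/\sqrt{p}$ of the axis. Since it is also at a bounded distance from $u(x)$, we obtain \eqref{eq:leaf2}.
\end{proof}

\section{Suitable surfaces} \label{sct:surfaces}

The surfaces in Theorem \ref{thm:main} are obtained from two constructions by Thurston.

The first is the \emph{stretch map} \cite[Sections 2 and 4]{Thurston:98}. Let $\mu$ be a geodesic lamination of $M$ whose
complementary regions are ideal triangles, and let $L > 1$. Then there exist a hyperbolic surface $N$ and an $L$-Lipschitz homeomorphism
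$f \colon M \to N$ that maps the leaves of $\mu$ to geodesics and multiplies their arc length by $L$. In each spike of each triangle, it
maps a horocyclic arc of length $h \le 1$ to a horocyclic arc of length $h^L$. (Here all lengths refer to the hyperbolic metrics.)

The second is the gluing of ideal triangles \cite[Section 3.4]{Thurston:97}. Given an ideal triangulation of an oriented punctured surface,
we may assign an arbitrary real number, the \emph{shear}, to every edge. There is a hyperbolic structure such that when a horocycle about a puncture
crosses an edge with shear $x$ in the anticlockwise direction, its length in the next triangle is $e^x$ times its length
in the previous one. If the shears around a puncture have the sum $\Sigma \neq 0$, then the completion has a boundary geodesic of length
$|\Sigma|$ there. The edges spiral onto it, to the left or to the right according to the sign of $\Sigma$.

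\begin{proposition} \label{prp:surfaces}
For every $g \ge 3$ and $L > 1$, there exist surfaces $M$ and $N$ of genus $g$, and a homotopy class with best Lipschitz constant $L$,
such that
\begin{enumerate}
\item \label{itm:E} $E$ is the disjoint union of a handle lamination $\lambda$ and finitely many simple closed geodesics; and
\item \label{itm:asymmetric} no best Lipschitz map is symmetric on $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a sphere with four punctures $P_+, P_-, Q_1, Q_2$. We triangulate it with the following six edges, where $q > 0$ is a parameter.
\[
\begin{array}{l|cccccc}
\text{edge} & \ell & \beta & a_1 & a_2 & a_3 & a_4 \\ \hline
\text{ends} & P_-P_+ & P_+P_+ & P_+Q_2 & P_+Q_2 & P_+Q_1 & P_-Q_2 \\
\text{shear} & 1 & -q & q & 2q & -q & 0
\end{array}
\]
The triangles have the sides $(\ell, a_1, a_4)$, $(\ell, a_4, a_2)$, $(a_1, \beta, a_2)$, and $(\beta, a_3, a_3)$.
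Thus $\beta$ is a loop around $a_3$. The anticlockwise order of the edges at $P_+$ is $\ell, a_1, \beta, a_3, \beta, a_2$.
The sums of the shears at $P_+$, $P_-$, $Q_1$, and $Q_2$ are $1$, $1$, $-q$, and $3q$, respectively.

We glue the boundary geodesics at $P_+$ and $P_-$ to each other and obtain a closed geodesic $\gamma$. As both ends of $\ell$ turn the same way
when they approach it, $\lambda = \gamma \cup \ell$ is a handle lamination. We orient it such that $\ell$ runs from $P_-$ to $P_+$.
To the boundary geodesics at $Q_1$ and $Q_2$, we attach hyperbolic surfaces of genus $1$ and $g - 2$ with one boundary component each.
This gives $M$. Orient these two geodesics in the direction in which the edges spiral onto them. Decompose the attached surfaces into pairs of pants along further
oriented geodesics. Cut each pair of pants into two ideal triangles by three leaves that spiral onto the boundary curves in the positive direction.
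Let $\mu$ be the union of all these leaves, and let $f \colon M \to N$ be the stretch map for $\mu$ and $L$. It multiplies the length of the
closed geodesic $\gamma$ by $L$, so it is a best Lipschitz map.

\step{\ref{itm:E}}
A geodesic that is not a leaf of $\mu$ crosses $\mu$. Hence Lemma \ref{lem:Valentine} shows that $\Lambda_f = \mu$. By
Proposition \ref{prp:canonical}, the lamination $E$ is the largest chain recurrent sublamination of $\mu$.

The closed leaves and $\lambda$ are chain recurrent. To examine the other leaves, form a directed graph.
Its vertices are the closed leaves, each with both orientations. Every oriented non-closed leaf gives an arrow from the vertex that it follows in the past
to the one that it follows in the future. A curve that stays $C^1$-close to $\mu$ can change leaves only near a closed leaf, and it keeps its
direction when doing so. Hence a non-closed leaf of $E$ must lie on a directed cycle. At a closed leaf other than $\gamma$, no arrow leaves the
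positive orientation and no arrow arrives at the negative one. This excludes all non-closed leaves except $\ell$ and $\beta$.
The arrows given by $\ell$ are loops. Both orientations of $\beta$ lead from the negative to the positive orientation of $\gamma$,
and there is no way back. So $E$ consists of $\ell$ and the closed leaves of $\mu$.

\step{\ref{itm:asymmetric}}
The spike $\sigma_+$ is divided into six spikes of triangles. Their horocyclic lengths $h_1, \dotsc, h_6$ are in the ratio
$1 : e^q : 1 : e^{-q} : e^{-2q} : 1$. The spike $\sigma_-$ is divided into two equal parts. Therefore,
\[
R_+(f) = \frac{h_1^L + \dotsb + h_6^L}{(h_1 + \dotsb + h_6)^L} \ge (1 + 5e^{-q})^{-L} \quad \text{and} \quad R_-(f) = 2^{1 - L}.
\]
We choose $q$ so large that $R_+(f) > R_-(f)$.

Let $v$ be any best Lipschitz map. By Lemma \ref{lem:sliding}, it differs from $f$ on $\ell$ by a shift $a$. Both ends of a lift of $\beta$ are
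asymptotic to forward ends of lifts of $\ell$. If $x$ and $y$ tend to these two ends, then $v(x)$ and $v(y)$ are obtained, up to errors tending
to $0$, by moving $f(x)$ and $f(y)$ outwards by $a$. Thus
\[
d(v(x), v(y)) = d(x, y) + 2a + o(1).
\]
As $v$ is $1$-Lipschitz, it follows that $a \le 0$. So $R_+(v) \ge R_+(f) > R_-(f) \ge R_-(v)$, and $v$ is not symmetric on $\lambda$.
\end{proof}

\section{The main estimates} \label{sct:estimates}

In this section, $M$ and $N$ are arbitrary again. We fix an $\infty$-harmonic map $u$, and $p$ always belongs to a sequence
along which $u_p \to u$ uniformly. We prove two results.

\begin{theorem} \label{thm:decay}
For every compact set $Z \subseteq M \setminus \Lambda_u$, there exists $c > 0$ such that
\[
\int_Z w \le e^{-c\sqrt{p}}
\]
for all sufficiently large $p$.
\end{theorem}

\begin{theorem} \label{thm:symmetry}
Suppose that $L < \frac{3}{2}$. Let $\lambda \subseteq E$ be a handle lamination that has a neighbourhood meeting no other leaf of $\Lambda_u$.
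Then $u$ is symmetric on $\lambda$.
\end{theorem}

For the first of them, we add the two equations \eqref{eq:EL} and \eqref{eq:inner}, using an exponential weight as in the method of Agmon \cite{Agmon:82}.

\begin{proof}[Proof of Theorem \ref{thm:decay}]
It suffices to prove the estimate near a given point $x_0 \in X$ that does not project to $\Lambda_u$. Choose $r$ and $y_0$ as in
Lemma \ref{lem:Valentine}.\ref{itm:centre}, and let $B = B_r(x_0)$. Define
\[
A(y) = \cosh d(y, y_0), \quad A_0(x) = \cosh d(x, x_0), \quad \psi = A \circ u_p - A_0.
\]
The Hessian of $A_0$ is $A_0$ times the metric. As $Y$ has curvature less than $-1$, the Hessian of $A$ is at least $A$ times the metric.
The function $A \circ u - A_0$ is positive at $x_0$ and negative on $\partial B$. So there exist $\kappa > 0$ and a ball $B'$ centred at $x_0$,
both independent of $p$, such that $\psi > 2\kappa$ in $B'$ and $\psi < \kappa$ near $\partial B$. Set
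\[
\eta = \bigl(e^{\sqrt{p}(\psi - \kappa)} - 1\bigr)_+
\]
in $B$ and $\eta = 0$ elsewhere. Then $\eta \le e^{K\sqrt{p}}$ and $d\eta = \eta' d\psi$, where $0 \le \eta' \le \sqrt{p}(1 + \eta)$.

Write $a_i = \scp{\nabla A(u_p)}{\partial_i u_p}$ and $b_i = -\scp{\nabla A_0}{e_i}$, so that $d\psi(e_i) = a_i + b_i$.
We use $\phi = \eta \nabla A(u_p)$ in \eqref{eq:EL} and $\xi = -\eta \nabla A_0$ in \eqref{eq:inner}, the latter being permitted by Lemma \ref{lem:integrability}.
The sum of the two identities gives
\[
\int_B \eta \Bigl(\psi + \frac{2A_0}{p}\Bigr) w + \int_B \eta' \sum_i \Bigl(s_i^{p - 2} (a_i + s_i^2 b_i) - \frac{w}{p} b_i\Bigr)(a_i + b_i) \le 0.
\]
We have $\psi \ge \kappa$ wherever $\eta > 0$. Moreover, $|a_i| \le Ks_i$ and $|b_i| \le K$, and
\[
(a_i + s_i^2 b_i)(a_i + b_i) \ge -\tfrac{1}{4} (s_i^2 - 1)^2 b_i^2.
\]
Therefore,
\begin{equation} \label{eq:Agmon}
\kappa \int_B \eta w \le K\sqrt{p} \int_B (1 + \eta) \Theta, \quad \text{where} \quad \Theta = \sum_i s_i^{p - 2} (s_i^2 - 1)^2 + \frac{w}{p}(1 + s_1).
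\end{equation}

To estimate $\Theta$, we distinguish three cases. If $|s_i - 1| \le p^{-1/3}$, then the $i$-th term of the sum is at most $Kp^{-2/3} w$.
If $s_i < 1 - p^{-1/3}$, then it is at most $Ke^{-cp^{2/3}}$. If $s_i > 1 + p^{-1/3}$, then it is at most $s_i^{p + 2} \le K w^{5/4} e^{-cp^{2/3}}$.
The last term of $\Theta$ is at most $3w/p$ if $s_1 \le 1 + p^{-1/3}$, and at most $4s_1^{p + 2}$ otherwise. Thus
\[
\Theta \le Kp^{-2/3} w + K(1 + w^{5/4}) e^{-cp^{2/3}}.
\]
By \eqref{eq:Agmon} and Lemma \ref{lem:integrability},
\[
\kappa \int_B \eta w \le Kp^{-1/6} \int_B (1 + \eta) w + Kp^{3/2} e^{K\sqrt{p} - cp^{2/3}}.
\]
Hence $\int_B \eta w \le K$ for large $p$. Since $\eta \ge e^{\kappa\sqrt{p}} - 1$ in $B'$, the claim follows.
\end{proof}

For the second theorem, we compare $u_p$ with $u_p^*$. If they stay apart, then the direction from one to the other
lifts the weight $w$ to an almost invariant measure for the geodesic flow of $N$. But this direction varies continuously
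between two asymptotic leaves, so it must point away from the lamination somewhere.

\begin{proof}[Proof of Theorem \ref{thm:symmetry}]
Assume that $u$ is not symmetric on $\lambda$.

Let $\ell_1, \ell_2 \subset \tilde{T}$ be two asymptotic lifts of $\ell$. We identify $X$ and $Y$ with upper half-planes, with the
metrics $|dz|/\im z$ and $|dz|/(L \im z)$, such that $\ell_1$ and $u(\ell_1)$ are given by $\re z = 0$, while $\ell_2$ and $u(\ell_2)$
are given by $\re z = 1$. As $u(\lambda)$ is closed and nowhere dense in $N$, there is a point $y_0 \in Y$ with $0 < \re y_0 < 1$ whose projection is
not in $u(\lambda)$. Let $B \subset N$ be a small ball about this projection, with closure disjoint from $u(\lambda)$.

Set $V = \exp_{u_p}^{-1} u_p^*$. This descends to a section of $u_p^* TN$ over $T$. Its length converges uniformly to $d(u, u^*)$,
which is a positive constant on $\lambda$ by Lemma \ref{lem:sliding}. So we can fix a smooth function $\chi \colon M \to [0, 1]$, supported in the interior of $T$,
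with $\chi \circ \iota = \chi$ and $\chi = 1$ near $\lambda$, such that for all large $p$,
\[
\Lambda_u \cap \supp d\chi = \emptyset, \qquad u_p(\supp \chi) \cap B = \emptyset, \qquad c \le |V| \le K \text{ in } \supp \chi.
\]
Let $\nu = V/|V|$, and let $U = (u_p, \nu)$ denote the resulting map from $\supp \chi$ to the unit tangent bundle $T^1 N$.

\step{Step 1: the weighted comparison.}
Define
\[
\mathcal{D} = \sum_i s_i^{p - 2} \bigl(|\nabla_i \nu|^2 + |(\partial_i u_p)^\perp|^2\bigr).
\]
We multiply \eqref{eq:convexity2}, for $v = u_p^*$, by $\chi$ and integrate. Since $w_v = w \circ \iota$, the integral of $\chi(w_v - w)$ vanishes.
Equation \eqref{eq:EL}, with $\phi = \chi V$, and Theorem \ref{thm:decay} now give
\begin{equation} \label{eq:defect}
\int \chi \mathcal{D} \le Kp \left|\int \chi P\right| \le Kp \int_{\supp d\chi} w^{1 - 1/p} \le e^{-c\sqrt{p}}.
\end{equation}

\step{Step 2: almost invariance.}
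Let $\Phi_t$ be the geodesic flow on $T^1 N$, and let $\mathcal{X}$ be its generator. For $\zeta \in C^1(T^1 N)$, we have
\[
\bigl|d(\zeta \circ U)(e_i) - \scp{\partial_i u_p}{\nu} \, \mathcal{X}\zeta(U)\bigr| \le K\|\zeta\|_{C^1} \bigl(|\nabla_i \nu| + |(\partial_i u_p)^\perp|\bigr).
\]
Moreover, $\sum_i s_i^{p - 2} \scp{\partial_i u_p}{\nu}^2$ differs from $w$ by at most $\mathcal{D}$. Testing \eqref{eq:EL} with $\phi = \chi \zeta(U) \nu$,
we therefore find that
\[
\left|\int \chi w \, \mathcal{X}\zeta(U)\right| \le K \|\zeta\|_{C^1} \left(\int \chi \bigl(\mathcal{D} + \sqrt{w\mathcal{D}}\bigr) + \int_{\supp d\chi} w^{1 - 1/p}\right) \le e^{-c\sqrt{p}} \|\zeta\|_{C^1},
\]
where we have used \eqref{eq:defect} and Theorem \ref{thm:decay} again.

Choose a smooth function $\zeta_0 \ge 0$ on $N$, supported in $B$ and equal to $1$ in the concentric ball of half the radius.
Regard it as a function on $T^1 N$ and set $\zeta_t = \zeta_0 \circ \Phi_t$. Then $\partial_t \zeta_t = \mathcal{X}\zeta_t$ and
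$\|\zeta_t\|_{C^1} \le Ke^{L|t|}$, while $\chi \zeta_0(U) = 0$. Integrating with respect to $t$, we obtain
\begin{equation} \label{eq:escape}
\int \chi w \, \zeta_t(U) \le Ke^{L|t| - c\sqrt{p}} \quad \text{for all } t \in \R.
\end{equation}

\step{Step 3: directions that lead into $B$.}
Set $\delta = p^{-1/3}$ and $H = \delta^{-L}$. Consider the box
\[
R = \set{z \in X}{0 \le \re z \le 1, \ \delta^{-1} \le \im z \le e\delta^{-1}}.
\]
It lies within distance $\delta$ of $\ell_1$, so $\chi = 1$ on its projection. Inequality \eqref{eq:leaf2} applies to $u_p$ on $\ell_1$ and $\ell_2$.
It also applies on $\iota(\ell_1)$ and $\iota(\ell_2)$, so it holds for $u_p^*$ on $\ell_1$ and $\ell_2$, with the same limiting geodesics by Lemma \ref{lem:sliding}.
Together with Lemma \ref{lem:Lipschitz}, this shows that for $z \in R$, the points $u_p(z)$ and $u_p^*(z)$ are within distance $K\delta$ of the
imaginary axis. They are also at a bounded distance from $u(z)$, so their imaginary parts are comparable to $H$. Since $|V| \ge c$, the ratio of these imaginary parts
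is bounded away from $1$.

The geodesic through the two points is therefore almost vertical at the height $H$. Let $\theta(z) \in \R$ be the endpoint that
is reached by following it downwards. After a dilation by $1/H$, this endpoint is a smooth function of the two points, with bounded derivatives, and it
agrees with their real part when they are on a vertical line. Hence
\[
|d\theta| \le KH(s_1 + s_1 \circ \iota) \quad \text{in } R.
\]
Furthermore, \eqref{eq:leaf2} implies that $|\theta|$ on $R \cap \ell_1$ and $|\theta - 1|$ on $R \cap \ell_2$ are bounded by
\[
KH \frac{\log p}{\sqrt{p}} = Kp^{L/3 - 1/2} \log p.
\]
This tends to $0$, because $L < \frac{3}{2}$.

Let $I \subset (0, 1)$ be a short compact interval about $\re y_0$, independent of $p$, and set
\[
S = \set{z \in R}{\theta(z) \in I}.
\]
On every horizontal line across $R$, the function $\theta$ runs through all of $I$. Integrating over these lines and using H\"older's inequality, we see that
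\[
c \le \int_S |d\theta| \le KH |S|^{1 - 1/p}.
\]
As $H^{1/(p - 1)} \to 1$, it follows that
\begin{equation} \label{eq:area}
|S| \ge c\delta^L.
\end{equation}

For $z \in S$, the geodesic through $u_p(z)$ in the direction of $\nu$ ends in $I$ and reaches the height $cH$. It thus passes
through a point close to $\theta(z) + i\im y_0$, at a distance at most $K \log p$ from $u_p(z)$. If $I$ is short enough, then its projection spends
a time at least $c$ in the set where $\zeta_0 = 1$. The box $R$ has bounded diameter, so it covers its projection with bounded multiplicity.
Integrating \eqref{eq:escape} over $|t| \le K\log p$, we conclude that
\begin{equation} \label{eq:upper}
\int_S w \le e^{-c\sqrt{p}}.
\end{equation}

\step{Step 4: a lower bound for the weight.}
Let $x$ and $y$ be the lower and upper ends of a vertical segment across $R$, so that $d(x, y) = 1$. Let $x^- = ie^{-1}\delta^{-1}$ and
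$y^+ = ie^2\delta^{-1}$. These points lie on $\ell_1$ at distance $3$ from each other, and
\[
d(x^-, x) \le 1 + K\delta^2, \qquad d(y, y^+) \le 1 + K\delta^2.
\]
Note that $(\log p)^2/p \le \delta^2$. So \eqref{eq:leaf1}, Lemma \ref{lem:Lipschitz}, and the triangle inequality give
\[
d(u_p(x), u_p(y)) \ge 1 - K\delta^2.
\]
Hence the integral of $1 - s_1$ over almost every vertical segment is at most $K\delta^2$. We also have the pointwise inequality
\[
(s_1 - 1)_+ \le \delta^2 + (1 + \delta^2)^{1 - p} w \le \delta^2 + e^{-cp^{1/3}} w.
\]
In the coordinates $(\re z, \log \im z)$, the area element in $R$ is comparable to $\delta$ times the Lebesgue measure. It follows that
\[
\int_R (1 - s_1)_+ \le K\delta^3.
\]
Set $\tau = \delta^{3 - L} \log p$. Then the part of $R$ where $s_1 < 1 - \tau$ has an area at most $K\delta^L/\log p$.
By \eqref{eq:area}, we have $s_1 \ge 1 - \tau$ on at least half of $S$. Therefore,
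\[
\int_S w \ge c\delta^L (1 - \tau)^p \ge cp^{-L/3} \exp\bigl(-2p^{L/3} \log p\bigr).
\]
Because $L < \frac{3}{2}$, this contradicts \eqref{eq:upper} for large $p$.
\end{proof}

\section{Putting the pieces together}

It only remains to apply the results of the last two sections to the same pair of surfaces.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $g \ge 3$ and $1 < L < \frac{3}{2}$, let $M$, $N$, and $\lambda$ be as in Proposition \ref{prp:surfaces}.
Then statement \ref{itm:canonical} holds.

Let $u$ be an $\infty$-harmonic map. It is a best Lipschitz map, so $\Lambda_u$ is a geodesic lamination containing $E$
by Proposition \ref{prp:canonical} and Lemma \ref{lem:Valentine}. Suppose that $\Lambda_u = E$. Then $\Lambda_u \setminus \lambda$ is a finite union of closed geodesics
disjoint from $\lambda$, and Theorem \ref{thm:symmetry} implies that $u$ is symmetric on $\lambda$. This is ruled out by
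Proposition \ref{prp:surfaces}. Hence $\Lambda_u$ has a leaf that is not a leaf of $E$. As $\Lambda_u \subseteq E_u$,
the map $u$ is not optimal. This proves statement \ref{itm:extra}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon:82}
S.~Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations},
Mathematical Notes, vol.~29, Princeton University Press, 1982.

\bibitem{DU:20}
G.~Daskalopoulos and K.~Uhlenbeck, \emph{Transverse measures and best Lipschitz and least gradient maps},
arXiv:2010.06551.

\bibitem{DU:22}
G.~Daskalopoulos and K.~Uhlenbeck, \emph{Analytic properties of stretch maps and geodesic laminations},
arXiv:2205.08250.

\bibitem{DLRT:20}
D.~Dumas, A.~Lenzhen, K.~Rafi, and J.~Tao, \emph{Coarse and fine geometry of the Thurston metric},
Forum Math. Sigma \textbf{8} (2020), e28.

\bibitem{EY:05}
L.~C. Evans and Y.~Yu, \emph{Various properties of solutions of the infinity-Laplacian equation},
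Comm. Partial Differential Equations \textbf{30} (2005), 1401--1428.

\bibitem{GK:17}
F.~Gu\'eritaud and F.~Kassel, \emph{Maximally stretched laminations on geometrically finite hyperbolic manifolds},
Geom. Topol. \textbf{21} (2017), 693--840.

\bibitem{KM:24}
N.~Katzourakis and R.~Moser, \emph{Minimisers of supremal functionals and mass-minimising $1$-currents},
arXiv preprint, 2024.

\bibitem{Moser:26}
R.~Moser, \emph{A characterisation of $\infty$-harmonic maps in terms of $1$-currents}, arXiv:2606.10897.

\bibitem{SS:12}
S.~Sheffield and C.~K. Smart, \emph{Vector-valued optimal Lipschitz extensions},
Comm. Pure Appl. Math. \textbf{65} (2012), 128--154.

\bibitem{Thurston:97}
W.~P. Thurston, \emph{Three-dimensional geometry and topology, Vol.~1}, Princeton University Press, 1997.

\bibitem{Thurston:98}
W.~P. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.

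\bibitem{Valentine:44}
F.~A. Valentine, \emph{Contractions in non-Euclidean spaces}, Bull. Amer. Math. Soc. \textbf{50} (1944), 710--713.

\end{thebibliography}
\end{document}
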